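\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\nabgam}{\nabla^{\Gamma}_{\gamma}}
\newcommand{\ntp}{\nabla^{\mathrm{tp}}}
\newcommand{\GRb}{\mathcal{G}_{\mathrm{Rb}}}
\newcommand{\Gibp}{\mathcal{G}_{\mathrm{ibp}}}
\newcommand{\Lg}{L_{\mathrm{gsdad}}}
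\newcommand{\Le}{L_{\mathrm{env}}}
\newcommand{\Lc}{L_{\mathrm{coup}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short construction of the tagged particle process]
{A Short Construction of the Tagged Particle Process in Continuum with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one marked particle among infinitely many Brownian particles with a pair
interaction $\phi$. Fattler and Grothaus constructed the joint motion of this particle and
its environment from a conservative, local, quasi-regular Dirichlet form with an explicit
generator. We give a short proof of their theorem. All estimates on the interaction are
bounds by products over the points of a configuration. The compact nest consists of level
sets of one linear functional. Conservativity follows from translation invariance, with no
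estimate on the drift. No auxiliary process is constructed, and the condition
$\nabla\phi\in L^q(e^{-\phi}dx)$, $q>d$, is weakened to $q=2$ in every dimension $d$.
\end{abstract}

\maketitle

\section{Introduction}

Infinitely many Brownian particles in $\R^d$, $d\in\N$, with an even pair potential $\phi$
are formally described by
\begin{align}\label{sde}
dx_i(t)=-\sum_{j\ne i}\nabla\phi(x_i(t)-x_j(t))\,dt+\sqrt2\,dB_i(t),\quad i\in\N,
\end{align}
with independent Brownian motions $B_i$. For smooth potentials of finite range the system
was solved by Lang \cite{La77}. Dirichlet forms made singular potentials accessible, see
Osada \cite{Os96} and Yoshida \cite{Yo96}. Albeverio, Kondratiev and R\"ockner \cite{AKR98}
then identified the generator by an integration by parts on configuration space.

We follow the particle $\xi:=x_1$ and record the others relative to it,
$y_i:=x_{i+1}-x_1$. In these variables \eqref{sde} becomes
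\begin{align}
d\xi&=\sum_j\nabla\phi(y_j)\,dt+\sqrt2\,dB_1,\tag{TP}\\
dy_i&=-\Big(\sum_{j\ne i}\nabla\phi(y_i-y_j)+\nabla\phi(y_i)+\sum_j\nabla\phi(y_j)\Big)dt
+\sqrt2\,d(B_{i+1}-B_1).\tag{ENV}
\end{align}
The derivative in $x_1$ turns into $\ntp=\nabla_\xi-\sum_i\nabla_{y_i}$, so the informal
generator is
\begin{align}\label{informal}
\ntp\cdot\ntp+\sum_j\nabla\phi(y_j)\cdot\ntp
+\sum_i\Big(\Delta_{y_i}-\Big(\nabla\phi(y_i)+\sum_{j\ne i}\nabla\phi(y_i-y_j)\Big)
\cdot\nabla_{y_i}\Big).
\end{align}
Scaling limits of $\xi$ are the subject of \cite{GP85}, \cite{DeM89} and \cite{Os98}.

Fattler and Grothaus \cite[Theos.~4.18 and 4.19]{FG08} constructed a conservative diffusion
solving the martingale problem for \eqref{informal}. They integrate by parts using canonical
Gibbs specifications, the $K$-transform and the Mayer--Montroll equations. They then treat
three Dirichlet forms in succession. Quasi-regularity comes from a complete metric adapted
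from \cite{MR00}, and conservativity from an $L^q$-estimate on the generator with $q>d$.
Conrad, Fattler and Grothaus \cite{CFG11} later removed a local summability condition from
the hypotheses. A different construction is due to Osada \cite{Os10}, who passes through the
unlabeled and labeled dynamics. It applies to Palm measures of very general translation
invariant point processes, and its non-explosion criterion does not involve $\nabla\phi$.
There, however, the form is defined on a larger class of test functions, closability and the
absence of collisions are hypotheses, and the theorems give no formula for the generator.

We prove the theorems of Fattler and Grothaus directly for the coupled form. The
simplifications are the following.
\begin{itemize}
\item The integrability conditions on $\phi$ amount to $e^{-\phi}-1$ and
$e^{-\phi}(1+|\nabla\phi|)^2-1$ being integrable. Hence one integrable product dominates the
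conditional intensity of the Gibbs measure, its gradient, and its product with the squared
drift. This reduces the integration by parts to one in $\R^d$, see Theorem \ref{thmibp}.
\item The function $\gamma\mapsto\sum_{x\in\gamma}e^{-|x|^2}$ has compact level sets and
finite energy. This gives quasi-regularity without constructing a metric, see Lemma
\ref{lemqr}.
\item The mass lost by the semigroup does not depend on $\xi$. For a test function spread
over a ball of radius $n$, any loss would be of order $n^d$. But the loss is bounded by the
energy, which is of order $n^{d-2}$, see Lemma \ref{lemcons}.
\end{itemize}
The main results are Theorems \ref{thmform} and \ref{thmprocess}. Their proofs use standard
facts on point processes and the general theory of Dirichlet forms, as stated in Section
\ref{secconf}, and no result of the papers discussed above.

Several ingredients have precedents. The Georgii--Nguyen--Zessin identity is used to rewrite
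gradient forms and compute generators in \cite{KLR06}. The integrability of products under a
Ruelle bound is well known, see e.g.\ \cite[Lem.~3.1]{CK11}. Functions with compact level
sets are a familiar source of nests, see e.g.\ \cite{BR11}, and other cut-off functions on
configuration space appear in \cite{Os96}. Our proof of locality is a standard one, cf.\
\cite[Chap.~I]{BH91}. Dilated test functions in $\xi$ already occur in the conservativity
proof of \cite{FG08}, which is attributed there to Conrad. For completeness we also reprove
the formula of Conrad and Kuna \cite{CK11} that provides the reference measures (Proposition
\ref{proppalm}), and the absence of collisions for $d\ge2$ (Lemma \ref{lemcoll}), which rests
on the capacity argument of R\"ockner and Schmuland \cite{RS98}.

Every potential admitted in \cite{FG08} is admitted here. In particular $\phi$ may be
singular at the origin, take negative values and have infinite range, like the
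Lennard--Jones potential.

\section{Configuration spaces and Gibbs measures}\label{secconf}

Throughout, $\Lambda\subset\R^d$ is bounded and open, $B_r$ is the open ball of radius $r$
around $0$, and $c$ is a finite constant that may change from line to line. We fix
$\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. On any Euclidean
space we put $\chi_n(x):=\chi(|x|/n)$.

\subsection{Configuration space and Poisson measure}

Let $\ddot\Gamma$ be the space of $\N_0\cup\{\infty\}$-valued Radon measures on $\R^d$ with
the vague topology. It is Polish, and $K\subset\ddot\Gamma$ is relatively compact if and only
if $\sup_{\gamma\in K}\gamma(\Lambda)<\infty$ for all $\Lambda$, see \cite[Sect.~15.7]{Ka83}.
The measures without multiple points form the subset $\Gamma$. We identify them with locally
finite subsets of $\R^d$. We write $\la f,\gamma\ra:=\int f\,d\gamma$ and
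$\gamma_\Lambda:=\gamma\cap\Lambda$, and $\sum^{\ne}$ denotes a sum over tuples of distinct
points.

An \emph{intensity measure} is a measure $\sigma$ on $\R^d$ with a bounded Lebesgue density.
The Poisson measure $\pi_\sigma$ on $\Gamma$ satisfies Mecke's formula: for measurable
$h\ge0$,
\begin{align*}
\int_\Gamma\sum_{x\in\eta}h(x,\eta)\,d\pi_\sigma(\eta)
=\int_\Gamma\int_{\R^d}h(x,\eta+\delta_x)\,d\sigma(x)\,d\pi_\sigma(\eta).
\end{align*}

\subsection{Grand canonical Gibbs measures}

A \emph{pair potential} is an even Borel function $\phi:\R^d\to\R\cup\{+\infty\}$ that is
finite outside the origin. Set
\begin{align*}
W(x\,|\,\gamma):=\sum_{y\in\gamma}\phi(x-y),\qquad
E_\Lambda(\gamma):=\sum_{\{x,y\}\subset\gamma,\ \{x,y\}\cap\Lambda\ne\varnothing}\phi(x-y),
\end{align*}
where a series that does not converge absolutely is given the value $+\infty$. A probability
measure $\mu$ on $\Gamma$ is a \emph{grand canonical Gibbs measure} with intensity $\sigma$
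if it satisfies the Dobrushin--Lanford--Ruelle equations. That is, for every $\Lambda$ the
conditional law of $\gamma_\Lambda$ given $\gamma_{\Lambda^c}$ is proportional to
\begin{align}\label{dlr}
\exp\big(-E_\Lambda(\gamma_{\Lambda^c}+\eta)\big)\,d\pi_{1_\Lambda\sigma}(\eta).
\end{align}
Such a measure satisfies the Georgii--Nguyen--Zessin identity \cite[Theo.~2]{NZ79}: for
measurable $h\ge0$,
\begin{align}\label{gnz}
\int_\Gamma\sum_{x\in\gamma}h(x,\gamma)\,d\mu(\gamma)
=\int_\Gamma\int_{\R^d}h(x,\gamma+\delta_x)\,e^{-W(x|\gamma)}\,d\sigma(x)\,d\mu(\gamma).
\end{align}
Indeed, we may assume $h=0$ for $x\notin\Lambda$. Then \eqref{gnz} is Mecke's formula applied
to \eqref{dlr}, because $E_\Lambda(\gamma+\delta_x)=E_\Lambda(\gamma)+W(x\,|\,\gamma)$ for
$x\in\Lambda\setminus\gamma$.

\subsection{The Ruelle bound}

We denote by $\GRb(\sigma)$ the set of Gibbs measures $\mu$ with intensity $\sigma$ whose
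$n$-th correlation functions with respect to $\sigma$ are bounded by $C_R^n$, for some
$C_R<\infty$. Equivalently:
\begin{description}
\item[(RB)] For all $n\in\N$ and measurable $h\ge0$,
\begin{align*}
\int_\Gamma\sum^{\ne}_{x_1,\dots,x_n\in\gamma}h(x_1,\dots,x_n)\,d\mu(\gamma)
\le C_R^n\int h\,d\sigma^{\otimes n}.
\end{align*}
\end{description}

\begin{lemma}\label{lemprod}
Let $\mu\in\GRb(\sigma)$ and $0\le\kappa\in L^1(\sigma)$. Then for $n\in\N_0$ and measurable
$h\ge0$,
\begin{align*}
\int_\Gamma\sum^{\ne}_{x_1,\dots,x_n\in\gamma}h(x_1,\dots,x_n)
\prod_{y\in\gamma\setminus\{x_1,\dots,x_n\}}(1+\kappa(y))\,d\mu(\gamma)
\le e^{C_R\int\kappa\,d\sigma}\,C_R^n\int h\,d\sigma^{\otimes n}.
\end{align*}
For $n=0$ this reads
$\int\prod_{y\in\gamma}(1+\kappa(y))\,d\mu\le e^{C_R\int\kappa\,d\sigma}$.
\end{lemma}

\begin{proof}
Expand the product as
$\sum_{m\ge0}\frac1{m!}\sum^{\ne}_{y_1,\dots,y_m}\kappa(y_1)\cdots\kappa(y_m)$ and apply (RB)
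with $n+m$ points.
\end{proof}

\subsection{Conditions on the interactions}

From now on we assume the following.
\begin{description}
\item[(B)] $\phi$ is bounded from below.
\item[(I)] $e^{-\phi}-1\in L^1(\R^d,dx)$.
\item[(DL$^2$)] $e^{-\phi}$ is weakly differentiable on $\R^d$, $\phi$ is weakly
differentiable on $\R^d\setminus\{0\}$, and
$\nabla\phi\in L^1(\R^d,e^{-\phi}dx)\cap L^2(\R^d,e^{-\phi}dx)$.
\end{description}
We fix an odd, everywhere finite Borel version of $\nabla\phi$. By (B) and the chain rule on
$\R^d\setminus\{0\}$, the weak gradient of $e^{-\phi}$ is $-e^{-\phi}\nabla\phi$.

\begin{remark}
Conditions (I) and (DL$^2$) are standing assumptions in \cite[Sect.~4]{FG08}. So is
superstability, which gives (B) when applied to two points. Beyond this, our construction
uses none of the further conditions imposed there: superstability, lower regularity, local
summability, and $\nabla\phi\in L^q(e^{-\phi}dx)$ for some $q>d$.
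\end{remark}

\subsection{Analysis and geometry on configuration spaces}

Let $\FC$ be the algebra of functions
\begin{align}\label{cyl}
F(\gamma)=g(\la f_1,\gamma\ra,\dots,\la f_N,\gamma\ra),\quad\gamma\in\ddot\Gamma,
\end{align}
with $N\in\N$, $g\in C_b^\infty(\R^N)$ and $f_i\in C_0^\infty(\R^d)$. For $x\in\gamma$ let
$\nabla_xF(\gamma)$ and $\Delta_xF(\gamma)$ be the gradient and the Laplacian of
$y\mapsto F(\gamma-\delta_x+\delta_y)$ at $y=x$. Omitting the arguments of $g$,
\begin{align}\label{derivs}
\nabla_xF=\sum_j\partial_jg\,\nabla f_j(x),\qquad
\Delta_xF=\sum_{i,j}\partial_i\partial_jg\,\nabla f_i(x)\cdot\nabla f_j(x)
+\sum_j\partial_jg\,\Delta f_j(x).
\end{align}
The gradient on $\Gamma$ and the generator of the uniform translations are
\begin{align*}
\nabla^\Gamma F(\gamma):=(\nabla_xF(\gamma))_{x\in\gamma}\in T_\gamma\Gamma:=L^2(\gamma;\R^d),
\qquad\nabgam F(\gamma):=\sum_{x\in\gamma}\nabla_xF(\gamma)\in\R^d.
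\end{align*}

\subsection{Dirichlet forms}

We recall what is needed from \cite{MR92}. Let $(\E,D(\E))$ be a symmetric Dirichlet form on
$L^2(X,m)$, where $X$ is Polish and $m$ is $\sigma$-finite. Let $H\ge0$ be its generator and
$T_t:=e^{-tH}$, extended to non-negative functions by monotone limits. The space $D(\E)$
carries the norm $(\E(u,u)+\|u\|^2_{L^2})^{1/2}$.

A \emph{nest} is an increasing sequence of closed sets $K_n$ such that the elements of
$D(\E)$ vanishing a.e.\ outside some $K_n$ are dense in $D(\E)$. A set is \emph{exceptional}
if it is disjoint from all sets of some nest, and \emph{q.e.}\ means outside an exceptional
set. A function is \emph{quasi-continuous} if its restrictions to the sets of some nest are
continuous. The form is \emph{quasi-regular}, in particular, if there is a nest of compact
sets and the continuous elements of $D(\E)$ are dense and contain a countable family
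separating the points of $X$. It is \emph{local} if $\E(u,v)=0$ whenever $|u|m$ and $|v|m$
have disjoint supports, and \emph{conservative} if $T_t1=1$ for all $t>0$.

For a local, quasi-regular form the following holds.
\begin{description}
\item[(M1)] There is a diffusion $((\X_t)_{t\ge0},(\mathbf P_\x)_{\x\in X})$ with lifetime
$\zeta>0$ and transition semigroup $(p_t)$ that is \emph{properly associated} with $\E$. This
means that $p_tu$ is a quasi-continuous version of $T_tu$ for all $t>0$ and all Borel
$u\in L^2$. The diffusion is unique up to $m$-equivalence. Moreover,
$R_1u:=\int_0^\infty e^{-t}p_tu\,dt$ is a quasi-continuous version of $(1+H)^{-1}u$. See
\cite[IV.2.8, IV.3.5, IV.6.4 and V.1.11]{MR92}.
\item[(M2)] Quasi-continuous functions that agree a.e.\ agree q.e. A sequence of
quasi-continuous functions tending to $0$ in $D(\E)$ has a subsequence tending to $0$ q.e.
See \cite[III.3.5 and IV.3.3]{MR92}.
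\item[(M3)] A countable union of exceptional sets lies in a Borel exceptional set $S$ that
the process almost surely never visits when started outside $S$. Turning the points of $S$
into traps gives another properly associated diffusion. See
\cite[Chap.~IV, Sects.~3 and 6]{MR92}.
\end{description}

\section{An integration by parts formula}

By (I) and (DL$^2$), the non-negative function
\begin{align*}
k:=|e^{-\phi}-1|+\big(2|\nabla\phi|+|\nabla\phi|^2\big)e^{-\phi}
\end{align*}
is Lebesgue integrable. It satisfies $e^{-\phi}(1+|\nabla\phi|)^2\le1+k$. For $x\in\R^d$ and
$\gamma\in\Gamma$ put
\begin{align*}
M(x,\gamma):=\prod_{y\in\gamma}\big(1+k(x-y)\big),\quad
A(x,\gamma):=\sum_{y\in\gamma}|\nabla\phi(x-y)|,\quad
b(x,\gamma):=\sum_{y\in\gamma}\nabla\phi(x-y),
\end{align*}
with $b:=0$ where $A=\infty$.

\begin{lemma}\label{lemdom}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item[(i)] If $x\notin\gamma$ and $M(x,\gamma)<\infty$, then $W(x\,|\,\gamma)$ and
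$A(x,\gamma)$ are finite, and
\begin{align}\label{dom}
e^{-W(x|\gamma)}\big(1+A(x,\gamma)\big)^2\le M(x,\gamma).
\end{align}
\item[(ii)] If $M(\cdot,\gamma)$ is locally integrable, then $e^{-W(\cdot|\gamma)}$ is weakly
differentiable on $\R^d$ with gradient $-b(\cdot,\gamma)\,e^{-W(\cdot|\gamma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sum_{y\in\gamma}k(x-y)<\infty$. Hence $\frac12\le e^{-\phi(x-y)}\le2$ for all
but finitely many $y\in\gamma$, and for these $y$ we have
$|\phi(x-y)|+|\nabla\phi(x-y)|\le2k(x-y)$. The remaining terms are finite, so both series
converge absolutely. Now \eqref{dom} follows from
$1+A(x,\gamma)\le\prod_{y\in\gamma}(1+|\nabla\phi(x-y)|)$.

(ii) For finite $\gamma$ this is the product rule for bounded weakly differentiable
functions. Apply it to $\gamma\cap B_n$ and let $n\to\infty$. By (i), the functions and their
gradients converge a.e.\ to the asserted limits and are dominated by $M(\cdot,\gamma)$. Thus
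they converge in $L^1_{\mathrm{loc}}$.
\end{proof}

For the rest of the paper let $0<z<\infty$ and $\sigma:=ze^{-\phi}dx$. Let
$\mu\in\GRb(\sigma)$. Almost surely $0\notin\gamma$, and we write
$\gamma^\circ:=\gamma\cup\{0\}$ for the configuration together with the tagged particle. The
weight in \eqref{gnz} is then $ze^{-W(x|\gamma^\circ)}dx$. We need two bounds:
\begin{align}
&\int_\Lambda\int_\Gamma\big(1+\gamma(\Lambda)\big)M(x,\gamma^\circ)\,d\mu(\gamma)\,dx<\infty,
\label{boundM}\\
&\int_\Gamma\big(1+\gamma(\Lambda)\big)^2\big(1+\la|\nabla\phi|,\gamma\ra\big)^2\,d\mu(\gamma)
<\infty.\label{boundbeta}
\end{align}
Both follow from Lemma \ref{lemprod} with $n=0$, since
$1+\la f,\gamma\ra\le\prod_{y\in\gamma}(1+f(y))$ for $f\ge0$. For \eqref{boundM} take
$\kappa=1_\Lambda+2k(x-\cdot)$, which bounds the inner integral by $c(1+k(x))$. For
\eqref{boundbeta} take $\kappa=3\cdot1_\Lambda+4(2|\nabla\phi|+|\nabla\phi|^2)$. In
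particular, the force on the tagged particle,
\begin{align*}
\beta(\gamma):=\la\nabla\phi,\gamma\ra,
\end{align*}
belongs to $L^2(\mu;\R^d)$.

\begin{theorem}\label{thmibp}
Let $\mu\in\GRb(\sigma)$ and $F,G\in\FC$. Then
\begin{align*}
\Lg F(\gamma):=\sum_{x\in\gamma}
\Big(\Delta_xF(\gamma)-b(x,\gamma^\circ\setminus\{x\})\cdot\nabla_xF(\gamma)\Big)
\end{align*}
belongs to $L^2(\mu)$, all series involved converge absolutely $\mu$-a.e., and
\begin{align*}
\int_\Gamma\big(\nabla^\Gamma F,\nabla^\Gamma G\big)_{T_\gamma\Gamma}\,d\mu
=-\int_\Gamma G\,\Lg F\,d\mu.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{derivs} we have $|\nabla_xF|+|\Delta_xF|\le c1_\Lambda(x)$ for some $\Lambda$. The
Cauchy--Schwarz inequality and \eqref{gnz} give
\begin{align*}
\int_\Gamma\Big(\sum_{x\in\gamma_\Lambda}\big(1+A(x,\gamma^\circ\setminus\{x\})\big)\Big)^2d\mu
\le z\int_\Gamma\int_\Lambda\big(1+\gamma(\Lambda)\big)\big(1+A(x,\gamma^\circ)\big)^2
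e^{-W(x|\gamma^\circ)}\,dx\,d\mu.
\end{align*}
This is finite by \eqref{dom} and \eqref{boundM}, which proves the first two assertions.

By \eqref{boundM}, Lemma \ref{lemdom}(ii) applies to $\gamma^\circ$ for $\mu$-a.e.\ $\gamma$.
Fix such a $\gamma$ and write $F^\gamma(x):=F(\gamma+\delta_x)$. The vector field
$G^\gamma\nabla F^\gamma$ on $\R^d$ is smooth and compactly supported, so
\begin{align*}
\int_{\R^d}\Big(\nabla F^\gamma\cdot\nabla G^\gamma
+G^\gamma\big(\Delta F^\gamma-b(\cdot,\gamma^\circ)\cdot\nabla F^\gamma\big)\Big)
\,z\,e^{-W(\cdot|\gamma^\circ)}\,dx=0.
\end{align*}
The integrand is bounded in absolute value by $c1_\Lambda(x)M(x,\gamma^\circ)$. We may
therefore integrate with respect to $\mu$ and read \eqref{gnz} from right to left. This gives
the formula.
\end{proof}

The reference measures of the tagged particle process are singled out by a second formula,
for the uniform translations; see \cite[Sect.~4.2]{FG08} and \cite[Sect.~2]{CFG11}.

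\begin{definition}
$\Gibp(\sigma)$ is the set of all $\mu\in\GRb(\sigma)$ such that
\begin{align}\label{ibp}
\int_\Gamma\nabgam F\,d\mu=\int_\Gamma F\,\beta\,d\mu\quad\text{for all }F\in\FC.
\end{align}
\end{definition}

Membership in $\Gibp(\sigma)$ is the hypothesis of the main theorems, here as in \cite{FG08}.
The next statement, due to Conrad and Kuna \cite[Theo.~2.1]{CK11}, supplies such measures. It
is not used in Section \ref{secipp}, but Lemma \ref{lemdom} gives a quick proof.

\begin{proposition}\label{proppalm}
Let $\mu_0\in\GRb(z\,dx)$ be translation invariant. Then $Z:=\int e^{-W(0|\cdot)}d\mu_0$ lies
in $(0,\infty)$, and $\mu:=Z^{-1}e^{-W(0|\cdot)}\mu_0$ belongs to $\Gibp(\sigma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemprod}, $\sup_x\int M(x,\gamma)\,d\mu_0(\gamma)<\infty$. So Lemma
\ref{lemdom}(i) gives $0<Z<\infty$. The density of $\mu$ factorizes over $\gamma_\Lambda$ and
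$\gamma_{\Lambda^c}$, and $e^{-W(0|\cdot)}\pi_{z1_\Lambda dx}$ is a multiple of
$\pi_{1_\Lambda\sigma}$. Hence $\mu$ has the conditional laws \eqref{dlr}. Lemma
\ref{lemprod} for $\mu_0$, with $\kappa=k$ and with $h\prod_ie^{-\phi(x_i)}$ in place of $h$,
shows that $\mu$ satisfies (RB).

Let $F\in\FC$ and $\tau_x\gamma:=\{y+x\,|\,y\in\gamma\}$. We have
$W(x\,|\,\tau_x\gamma)=W(0\,|\,\gamma)$ and $b(x,\tau_x\gamma)=-\beta(\gamma)$, so translation
invariance gives
\begin{align*}
\Phi(x)&:=\int F(\tau_x\gamma)\,d\mu=Z^{-1}\int F(\gamma)\,e^{-W(x|\gamma)}\,d\mu_0,\\
\Psi(x)&:=\int F(\tau_x\gamma)\,\beta(\gamma)\,d\mu
=-Z^{-1}\int F(\gamma)\,b(x,\gamma)\,e^{-W(x|\gamma)}\,d\mu_0.
\end{align*}
By Lemma \ref{lemdom}(ii) and Fubini's theorem, $\Psi$ is the weak gradient of $\Phi$. By
dominated convergence in the defining integrals, $\Psi$ is continuous and $\Phi$ is $C^1$ with
$\nabla\Phi(0)=\int\nabgam F\,d\mu$. Thus $\nabla\Phi(0)=\Psi(0)$, which is \eqref{ibp}.
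\end{proof}

If $\phi$ is also superstable and lower regular, such a $\mu_0$ exists for every $z$, see
\cite[Coro.~5.3 and Theo.~5.8]{Ru70}.

\section{Infinite interacting particle systems}\label{secipp}

In this section $\mu\in\Gibp(\sigma)$, $X:=\R^d\times\ddot\Gamma$ and
$\hat\mu:=d\xi\otimes\mu$.

\subsection{The coupled form}

The test functions form the algebraic tensor product $\C:=C_0^\infty(\R^d)\otimes\FC$. This
is an algebra of bounded continuous functions on $X$, and it is dense in $L^2(\hat\mu)$ by
the monotone class theorem. Put
\begin{align*}
\ntp u:=\nabla_\xi u-\nabgam u,\qquad
\DD u:=(\ntp u,\nabla^\Gamma u)\in\R^d\oplus T_\gamma\Gamma.
\end{align*}
We regard $\DD u$ as an element of the Hilbert space
$\HH:=L^2(\hat\mu;\R^d)\oplus L^2\big(d\gamma(x)\,d\hat\mu(\xi,\gamma);\R^d\big)$. The coupled
form of \cite{FG08} is
\begin{align*}
\E(u,v):=(\DD u,\DD v)_\HH
=\int_X\Big(\ntp u\cdot\ntp v
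+\big(\nabla^\Gamma u,\nabla^\Gamma v\big)_{T_\gamma\Gamma}\Big)\,d\hat\mu,\quad u,v\in\C.
\end{align*}

We also use some unbounded functions. Let $w(x):=(1+|x|)^{-d-1}$. By Lemma \ref{lemprod} with
$\kappa=e^w-1$, all moments of $\la w,\cdot\ra$ are finite. Let $\PP$ be the linear span of
the functions $f\otimes F$, where $f\in C_0^\infty(\R^d)$ and $F$ has the form \eqref{cyl}
with Schwartz functions $f_i$ and a smooth $g$ all of whose derivatives grow at most
polynomially. These functions and their gradients are defined wherever
$\la w,\gamma\ra<\infty$. The space $\PP$ is an algebra containing $\C$, and the components
of $\ntp$ map it into itself.

\begin{lemma}\label{lemapprox}
For every $u\in\PP$ there are $u_n\in\C$ with $u_n\to u$ in $L^2(\hat\mu)$ and
$\DD u_n\to\DD u$ in $\HH$. Moreover,
\begin{align}\label{ibptp}
\int_X\ntp u\,d\hat\mu=-\int_Xu\,\beta\,d\hat\mu.
\end{align}
\end{lemma}

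\begin{proof}
Let $u=f\otimes F$, and define $u_n$ by replacing $g$ with $\chi_ng$ and each $f_i$ with
$\chi_nf_i$. We have $|\chi_nf_i|+|\nabla(\chi_nf_i)|\le cw$ uniformly in $n$. Hence
$u_n\to u$ and $\DD u_n\to\DD u$ wherever $\la w,\gamma\ra<\infty$, and
\begin{align*}
|u_n|+|\DD u_n|\le c\,1_{\operatorname{supp}f}(\xi)\,\big(1+\la w,\gamma\ra\big)^m
\end{align*}
with $c$ and $m$ independent of $n$. Dominated convergence gives the first assertion. Formula
\eqref{ibptp} holds for $u_n$ by \eqref{ibp} and $\int\nabla f\,d\xi=0$. It passes to the
limit because $\operatorname{supp}f$ is bounded and $\beta\in L^2(\mu;\R^d)$.
\end{proof}

The rigorous version of \eqref{informal} is
\begin{align}\label{gen}
\Lc u:=\ntp\cdot\ntp u+\beta\cdot\ntp u+\Lg u,\quad u\in\C,
\end{align}
where $\Lg$ acts on the variable $\gamma$.

\begin{lemma}\label{lemclos}
For $u,v\in\C$ we have $\Lc u\in L^2(\hat\mu)$ and $\E(u,v)=-\int v\,\Lc u\,d\hat\mu$. The
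form $(\E,\C)$ is closable. Its closure $(\E,D(\E))$ is a local Dirichlet form, whose
generator $H$ is the Friedrichs extension of $(-\Lc,\C)$.
\end{lemma}

\begin{proof}
The first term of \eqref{gen} lies in $\PP$. The second is square integrable by
\eqref{boundbeta}, because $|\ntp u|\le c1_\Lambda(\xi)(1+\gamma(\Lambda))$ for some
$\Lambda$. The third is square integrable by Theorem \ref{thmibp}. Apply the $j$-th component
of \eqref{ibptp} to $v\,\ntp_ju\in\PP$ and sum over $j$ to get
\begin{align*}
\int_X\ntp u\cdot\ntp v\,d\hat\mu
=-\int_Xv\,\big(\ntp\cdot\ntp u+\beta\cdot\ntp u\big)\,d\hat\mu.
\end{align*}
Adding the formula of Theorem \ref{thmibp}, integrated over $\xi$, gives
$\E(u,v)=-\int v\,\Lc u\,d\hat\mu$. Consequently $\E$, $\DD$ and $\Lc$ respect
$\hat\mu$-classes, and $-\Lc$ is a densely defined, non-negative, symmetric operator. Its
form is therefore closable, and the closure belongs to its Friedrichs extension. Thus $\DD$
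extends to a closed operator from $L^2(\hat\mu)$ to $\HH$ with domain $D(\E)$.

Let $\theta\in C^1(\R)$ have a bounded derivative and $\theta(0)=0$. We claim that
\begin{align}\label{chain}
\theta(u)\in D(\E)\quad\text{and}\quad\DD\theta(u)=\theta'(u)\,\DD u
\qquad\text{for all }u\in D(\E).
\end{align}
For $u\in\C$, the product rule gives this with any polynomial vanishing at $0$ in place of
$\theta$. Since $u$ is bounded, uniform approximation of $\theta'$ by polynomials on a compact
interval gives it for $\theta$. For $u\in D(\E)$, approximate $u$ by elements of $\C$, both in
$D(\E)$ and a.e., and use that $\DD$ is closed.

By \eqref{chain}, $\E(\theta(u),\theta(u))\le\E(u,u)$ whenever $|\theta'|\le1$, so $\E$ is a
Dirichlet form. Next, $n^{-1}\arctan(nu)\to0$ in $L^2(\hat\mu)$, while the gradients
$(1+n^2u^2)^{-1}\DD u$ converge to $1_{\{u=0\}}\DD u$ in $\HH$. As $\DD$ is closed,
$\DD u=0$ a.e.\ on $\{u=0\}$. Hence $\E(u,v)=0$ whenever $uv=0$ a.e., and $\E$ is local.
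\end{proof}

By Lemma \ref{lemapprox}, $\PP\subset D(\E)$, and on $\PP$ the closed operator $\DD$ agrees
with the pointwise gradient.

\begin{lemma}\label{lemqr}
$(\E,D(\E))$ is quasi-regular on $L^2(X,\hat\mu)$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
V(\gamma):=\int_{\R^d}e^{-|x|^2}\,d\gamma(x),\qquad
K_n:=\big\{(\xi,\gamma)\in X\,\big|\,|\xi|\le n,\ V(\gamma)\le2n\big\}.
\end{align*}
As a supremum of continuous functions, $V$ is lower semicontinuous on $\ddot\Gamma$. Also
$\gamma(B_r)\le e^{r^2}V(\gamma)$ for all $r$. Hence $K_n$ is compact.

For $u\in\C$, the function $u_n:=u\,\chi(V/n)$ lies in $\PP$ and vanishes outside $K_n$ for
large $n$. We have
\begin{align*}
\DD u_n=\chi(V/n)\,\DD u+n^{-1}\chi'(V/n)\,u\,\DD V,
\end{align*}
and $u\,\DD V\in\HH$ because $|\DD V|\le c\la w,\gamma\ra$. Since $V<\infty$ a.e., it follows
that $u_n\to u$ in $D(\E)$. So $(K_n)$ is a nest.

The elements of the dense set $\C$ are continuous. The points of $X$ are separated by the
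functions $f\otimes1$ and $f\otimes\arctan\la\tilde f,\cdot\ra$, where $f$ and $\tilde f$ run
through the countably many products of a monomial with some $\chi_n$.
\end{proof}

\begin{lemma}\label{lemcons}
$(\E,D(\E))$ is conservative.
\end{lemma}

\begin{proof}
Fix $t>0$. The translations $(\xi,\gamma)\mapsto(\xi+a,\gamma)$, $a\in\R^d$, preserve
$\hat\mu$, $\C$ and $\E$. So they commute with $T_t$ and leave $T_t1$ invariant. Therefore
$\int(1-T_t1)(\xi,\gamma)\,d\mu(\gamma)$ equals a constant $\ell\ge0$ for a.e.\ $\xi$.

Let $u=f\otimes1$ with $0\ne f\in C_0^\infty(\R^d)$. We use in turn the symmetry of $T_t$,
Jensen's inequality $(T_tu)^2\le T_t(u^2)$, and the spectral theorem with
$1-e^{-2t\lambda}\le2t\lambda$:
\begin{align*}
\ell\int_{\R^d}f^2\,d\xi=\int_X\big(u^2-T_t(u^2)\big)\,d\hat\mu
\le\|u\|_{L^2}^2-\|T_tu\|_{L^2}^2\le2t\,\E(u,u)=2t\int_{\R^d}|\nabla f|^2\,d\xi.
\end{align*}
Replacing $f$ by $f(\cdot/n)$ gives $\ell\le c\,n^{-2}$ for all $n$. Thus $\ell=0$, and since
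$T_t1\le1$, we get $T_t1=1$.
\end{proof}

Lemmas \ref{lemclos}, \ref{lemqr} and \ref{lemcons} prove the first main result. The explicit
formulas in it come from inserting \eqref{derivs} into \eqref{gen} and using that
$\nabla\phi$ is odd.

\begin{theorem}\label{thmform}
Let $\phi$ satisfy {\rm(B)}, {\rm(I)} and {\rm(DL$^2$)}, and let
$\mu\in\Gibp(ze^{-\phi}dx)$, $0<z<\infty$. Then $(\E,\C)$ is closable, and its closure is a
conservative, local, quasi-regular, symmetric Dirichlet form on
$L^2(\R^d\times\ddot\Gamma,\hat\mu)$. We have $\E(u,v)=-\int v\,\Lc u\,d\hat\mu$ for
$u,v\in\C$, and the generator $H$ is the Friedrichs extension of $(-\Lc,\C)$. For
$f\in C_0^\infty(\R^d)$ and $F\in\FC$ as in \eqref{cyl},
\begin{align*}
\Lc(f\otimes F)=f\,\Le F-2\,\nabla f\cdot\nabgam F+F\,\la\nabla\phi,\gamma\ra\cdot\nabla f
+F\,\Delta f,
\end{align*}
where
\begin{align*}
\Le F(\gamma)={}&\sum_{i,j=1}^N\partial_i\partial_jg\,
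\Big(\la\nabla f_i\cdot\nabla f_j,\gamma\ra
+\la\nabla f_i,\gamma\ra\cdot\la\nabla f_j,\gamma\ra\Big)\\
&+\sum_{j=1}^N\partial_jg\,\Big(2\la\Delta f_j,\gamma\ra
-\la\nabla\phi\cdot\nabla f_j,\gamma\ra
-\la\nabla\phi,\gamma\ra\cdot\la\nabla f_j,\gamma\ra\\
&\hspace{7em}-\sum_{\{x,y\}\subset\gamma}\nabla\phi(x-y)\cdot
\big(\nabla f_j(x)-\nabla f_j(y)\big)\Big).
\end{align*}
\end{theorem}

\begin{remark}
These formulas correct two misprints in the arXiv version of \cite{FG08}. There the term
$\la\nabla\phi\cdot\nabla f_j,\gamma\ra$ has the opposite sign, and the factor $F$ in front of
$\la\nabla\phi,\gamma\ra\cdot\nabla f$ appears in the proof but not in the statement. Our sign
agrees with (ENV) and with \cite[Prop.~3.1]{CFG11}.
\end{remark}

\subsection{The coupled process}

The next lemma serves only to reduce the state space when $d\ge2$.

\begin{lemma}\label{lemcoll}
If $d\ge2$, then $\R^d\times(\ddot\Gamma\setminus\Gamma)$ is exceptional.
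\end{lemma}

\begin{proof}
Fix $r\in\N$ and let $\Lambda:=B_{2r}$. For a polynomial $p$ on $\R^d$ and
$\gamma=\sum_i\delta_{x_i}\in\ddot\Gamma$ set
\begin{align*}
u_p(\xi,\gamma):=\chi_r(\xi)\sum_{i\ne j}\chi_r(x_i)\chi_r(x_j)\,p(x_i-x_j).
\end{align*}
The sum is a polynomial in finitely many $\la f,\gamma\ra$ with $f\in C_0^\infty(\R^d)$. So
$u_p$ is continuous on $X$ and lies in $\PP$. With $P:=|p|+|\nabla p|$ we have, for
$\gamma\in\Gamma$,
\begin{align*}
|u_p|+|\DD u_p|\le c\,1_\Lambda(\xi)\sum^{\ne}_{x,y\in\gamma_\Lambda}P(x-y).
\end{align*}
This sum has at most $4^{\gamma(\Lambda)}$ terms. The Cauchy--Schwarz inequality and Lemma
\ref{lemprod}, with $n=2$ and $\kappa=3\cdot1_\Lambda$, give
\begin{align*}
\|u_p\|_{L^2}^2+\E(u_p,u_p)\le c\,\|p\|^2_{H^1(B_{4r})},
\end{align*}
with $c$ independent of $p$.

Points have zero $H^1$-capacity in $\R^d$ for $d\ge2$, and polynomials are dense in
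$C^1(\overline{B_{4r}})$. Hence there are polynomials $p_n$, positive on $\overline{B_{4r}}$,
with $p_n(0)>1$ and $\|p_n\|_{H^1(B_{4r})}\to0$. By (M2), a subsequence of $(u_{p_n})$ tends
to $0$ q.e. But $u_{p_n}(\xi,\gamma)>1$ for all $n$ if $\xi\in B_r$ and $\gamma$ has a multiple
point in $B_r$. So these $(\xi,\gamma)$ form an exceptional set. Take the union over $r$.
\end{proof}

\begin{theorem}\label{thmprocess}
Under the assumptions of Theorem \ref{thmform} the following holds.
\begin{enumerate}
\item[(i)] There is a conservative diffusion
$\mathbf M=(\mathbf\Omega,\mathbf F,(\mathbf F_t)_{t\ge0},(\X_t)_{t\ge0},(\mathbf P_\x)_{\x\in X})$
on $\R^d\times\ddot\Gamma$ that is properly associated with $(\E,D(\E))$. It is unique up to
$\hat\mu$-equivalence and $\hat\mu$-symmetric, and $\hat\mu$ is an invariant measure. For
$d\ge2$ it can be chosen so that it never leaves $\R^d\times\Gamma$ when started there.
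\item[(ii)] $\mathbf M$ solves the martingale problem for $(-H,D(H))$. That is, for
$u\in D(H)\supset\C$ with quasi-continuous version $\tilde u$,
\begin{align*}
\tilde u(\X_t)-\tilde u(\X_0)+\int_0^tHu(\X_s)\,ds,\quad t\ge0,
\end{align*}
is an $(\mathbf F_t)$-martingale under $\mathbf P_\x$ for q.e.\ $\x\in X$.
\item[(iii)] Every diffusion on $X$ with invariant measure $\hat\mu$ that solves this
martingale problem has the transition semigroup $(e^{-tH})_{t\ge0}$ on $L^2(\hat\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All three parts are routine consequences of Theorem \ref{thmform}.

(i) Take the diffusion from (M1). It is $\hat\mu$-symmetric with invariant measure $\hat\mu$,
because $T_t$ is symmetric and $T_t1=1$. The latter also gives
$\mathbf P_\x(\zeta<\infty)=0$ for $\x$ outside a Borel null set $S_0$. By the Markov property
and (M2), for each $s>0$,
\begin{align*}
\mathbf P_\x(s<\zeta<\infty)\le p_s1_{S_0}(\x)=0\quad\text{for q.e. }\x.
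\end{align*}
Letting $s=1/n\to0$ shows that $\{\x\,|\,\mathbf P_\x(\zeta<\infty)>0\}$ is exceptional. Apply
(M3) to this set, together with the set from Lemma \ref{lemcoll} if $d\ge2$.

(ii) Choose Borel versions and put $v:=\tilde u+Hu$. By (M1)--(M3) there is an exceptional
set, never visited from outside, off which $R_1|v|<\infty$ and $R_1v=\tilde u$. For $\x$ off
this set, the Markov property shows that
\begin{align*}
Y_t:=e^{-t}\tilde u(\X_t)+\int_0^te^{-s}v(\X_s)\,ds
=\mathbf E_\x\Big[\int_0^\infty e^{-s}v(\X_s)\,ds\,\Big|\,\mathbf F_t\Big]
\end{align*}
is a martingale. By Fubini's theorem, so is
$e^tY_t-\int_0^te^sY_s\,ds=\tilde u(\X_t)+\int_0^tHu(\X_s)\,ds$.

(iii) By invariance, the transition semigroup $(p'_t)$ of such a diffusion consists of
contractions of $L^2(\hat\mu)$. Taking expectations gives
$p'_tu-u=-\int_0^tp'_sHu\,ds$ for $u\in D(H)$. So $(p'_t)$ is strongly continuous and its
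generator extends $-H$. Since $-H$ is itself a generator, the two coincide.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The \emph{tagged particle process} is the $\R^d$-valued first component of
$\mathbf M$.
\item[(ii)] The two auxiliary processes of \cite{FG08} can be constructed in the same way.
Deleting the variable $\xi$ throughout this section gives the environment process, with
generator $\Le$ on $\FC$. Deleting $\ntp$ as well gives the gradient stochastic dynamics with
additional drift, with generator $\Lg$; for this $\mu\in\GRb(\sigma)$ suffices. In both cases
Lemma \ref{lemcons} is not needed, because the constant $1$ is a test function of zero energy.
\end{enumerate}
\end{remark}

\end{document}
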